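\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\vol}[1]{\Big[\!\!\Big[\, #1 \,\Big]\!\!\Big]}

\begin{document}

\begin{center}
{\Large\bf Internal Josephson Effect in Trapped Bose Fluids \\ at Arbitrary Interaction Strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A resonant alternating field transfers trapped bosons between coherent modes. For weak
interactions the mode populations obey the Josephson equations, and it has been argued that
this may remain true for strong interactions. We prove that it does when the interaction,
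however strong, depends only weakly on the mode. Examples are a fluid in a thin tube, driven
into a vortex mode by a rotating field, and a mixture of hyperfine states with nearly equal
interactions. The equations are derived from the many-body Schr\"odinger equation in the
thermodynamic limit, with the density and a bounded repulsive pair potential held fixed.
Neither diluteness nor mean-field scaling nor Bose-Einstein condensation is assumed. Only
points of equilibrium phase coexistence are excluded. The nonlinearity and the resonance shift
are given exactly by derivatives of the ground-state pressure. The dynamical transitions known
for weak interactions therefore persist at strong coupling. In a smooth $d$-dimensional trap,
at resonance and for symmetric modes, the order parameter of mode locking vanishes with the
exponent $d/2$ and a logarithmic correction.
\end{abstract}

\section{Introduction}

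Trapped Bose systems in alternating fields provide simple examples of dynamical transitions.
A field tuned to a transition frequency of the trap populates an excited coherent mode
\cite{YYB97,YYB02}. The populations of the two modes then obey the equations of a bosonic
Josephson junction \cite{Smerzi,Raghavan}, which display mode locking, separatrix crossing,
and a pitchfork bifurcation. The same equations describe Rabi-coupled hyperfine states
\cite{Zibold}.

These results concern weak interactions. Yukalov and Yukalova \cite{YY} have argued that
equations of the same form can survive in strongly interacting superfluids. Their argument
treats the normal and anomalous averages as slowly varying. It produces level shifts that are
not evaluated, and its conclusion is conditional on the near cancellation of these shifts.

The many-body justifications known to us also require weak interactions. Few-mode models of
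driven condensates have been tested numerically in that regime \cite{Heimsoth}. Coupled
equations for Rabi-driven condensates have been proved in the dilute Gross-Pitaevskii limit
\cite{MO}. In large volumes, condensate dynamics has been derived with a coupling inversely
proportional to a diverging density \cite{DFPP,PPS}, most recently with the thermodynamic limit
taken first \cite{Ferretti}. In all these limits the depletion vanishes. At fixed density and
fixed interaction, even equilibrium condensation has only lately been announced, and only for
dilute gases \cite{OAI}.

In the present paper, the Josephson equations are proved at fixed density for a fixed repulsive
potential of any strength. The small parameter $\ep$ measures the driving field and the
\emph{difference} between the interactions in different modes. The observation behind the proof
is that the effect needs coherence only in the mode variable. The remaining coordinates can be
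strongly correlated.

For mode-independent forces the ground state is fully polarized \cite{EL}. In a finite system
with a gap, a weak anisotropy then acts as a collective nonlinearity \cite{Rey}. That argument
fails in the thermodynamic limit, where the perturbation is extensive and the gap closes. We
replace it by a local statement: at low energy, the mode labels of nearby atoms can be
exchanged. This is the main new step. It plays the role of the one-block estimate of stochastic
hydrodynamics \cite{GPV}, and its proof uses a many-body version of Moser's logarithmic
estimate \cite{Moser}. We combine it with standard cell and convexity arguments
\cite{Ruelle,LSSY,Griffiths} and with the counting method of Pickl \cite{Pickl}.

The paper is organized as follows. Section 2 introduces the model, and Sec.~3 states the
result. Section 4 establishes the local properties of low-energy states, from which Sec.~5
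derives the dynamics. Dynamical transitions are considered in Sec.~6 and some extensions in
Sec.~7.

The Planck constant and the atomic mass are set to one. The letter $C$ denotes constants
independent of $\ep$ and of the system size.

\section{Resonant Generation}

\subsection{Thin Tube}

Consider spinless bosons in a hard-wall tube of radius $R$. Let $x$ be the axial coordinate and
$R\xi$ the transverse one, where $\xi$ lies in the unit disk and has polar angle $\vartheta$.
Atoms at distance $r$ interact through a potential $F(r^2)$, where $F$ is twice differentiable and
\be
0<F(u)\le C(1+u)^{-\gamma/2}\quad(\gamma>1),\qquad |F'|\le F,\qquad |F''|\le CF .
\ee
An example is the Gaussian $F(u)=g e^{-u}$, with any $g>0$. We put $\ep=R^2$, so that small
$\ep$ means a tube that is thin compared with the interaction range. Taylor's formula gives
\be
F(x^2+\ep|\xi-\xi'|^2)=\Phi(x)+\ep\,w(x)\,Z+O(\ep^2)\,\Phi(x),
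\ee
with $\Phi(x)=F(x^2)$, $w(x)=F'(x^2)$, and $Z=|\xi-\xi'|^2$.

The transverse levels are $j_{|m|,k}^2/2R^2$, where $j_{m,k}$ are the Bessel zeros and $m$ is
the eigenvalue of the angular momentum $\hat l$. Let $\vp_1$ be the ground mode and $\vp_2$ the
lowest vortex mode with $m=1$. Their transition frequency is
$\omega_{21}=(j_{1,1}^2-j_{0,1}^2)/2R^2$. As in Ref.~\cite{Marzlin}, we apply a rotating field,
\be
V=\ep\,v_0(|\xi|)\cos(\vartheta-\omega t),\qquad \omega=\omega_{21}+\Delta\omega ,
\ee
where $v_0$ is bounded and $\Delta\omega/\ep$ is fixed.

The interaction is rotationally invariant. Hence the Hamiltonian is exactly time independent in
the rotating frame, and no rotating-wave approximation is needed. At $\Delta\omega=0$, the
transverse levels in this frame, counted from the ground mode, are $e_{mk}/2R^2$, where
\be
e_{mk}=j_{|m|,k}^2-j_{0,1}^2-m\,(j_{1,1}^2-j_{0,1}^2).
\ee
The tabulated values of $j_{m,1}^2$ for $m=0,1,2,3$ are $5.78$, $14.68$, $26.37$, and $40.71$.
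For $m\ge3$, comparison of the centrifugal potentials gives $j_{m,1}^2\ge j_{3,1}^2+m^2-9$,
whence $e_{m1}\ge m^2-8.9m+25.9>0$. Thus $e_{01}=e_{11}=0$, while $e_{mk}\ge(1+|m|)/C$ for all
other levels.

Let $P$ project onto $\vp_1$ and $\vp_2$, and let $Q=1-P$. Denote by $h$ the operator with the
levels $e_{mk}/2R^2$, minus $\Delta\omega\,\hat lQ$. For small $R$ we have $hP=0$ and $h\ge Q$.
The rest of the transverse one-body Hamiltonian is $\ep v$, with the bounded operator
$v=v_0\cos\vartheta-(\Delta\omega/\ep)\hat lP$.

\subsection{General Model}

The tube is the case $d=1$ of the following model. Each of $N$ bosons has a position $x_i$ on
a $d$-dimensional torus of side $L$ and a mode variable in a Hilbert space $\mathfrak h$. The
Hamiltonian is
\be
\label{H}
H=H_0+\sum_i(h_i+\ep v_i)+\sum_{i<j}\big[\,\ep\,w(x_i-x_j)Z_{ij}+r_{ij}(x_i-x_j)\,\big],
\ee
\be
H_0=\sum_i\Big[-\frac12\nabla_i^2+U(x_i/L)\Big]+\sum_{i<j}\Phi(x_i-x_j),
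\ee
where $x_i-x_j$ is the shortest difference on the torus. We assume the following.

(a) The trap $U$ is bounded and Riemann integrable on the unit torus. This includes smooth
traps and boxes of finite depth.

(b) The functions $\Phi$ and $w$ are real, even, and measurable, $\Phi$ is bounded below by a
positive constant near the origin, and
\be
|w(x)|\le\Phi(x)\le C(1+|x|)^{-\gamma}\qquad(\gamma>d).
\ee
There is no restriction on the size of $\Phi$.

(c) There is a fixed projector $P=1-Q$ of finite rank such that $hP=0$ and $h\ge Q$. The
operators $v$ on $\mathfrak h$ and $Z$ on $\mathfrak h\otimes\mathfrak h$ are fixed, bounded,
and self-adjoint, and $Z$ is symmetric in the two atoms. The remainder is self-adjoint and
symmetric, with $\|r(x)\|\le C\ep^2\Phi(x)$.

Two Rabi-coupled hyperfine states, with interactions $\Phi+\ep z_{ab}w$, give another example,
in any dimension. There $\mathfrak h=\mathbb C^2$, $h=0$, and $r=0$.

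Let $E_N$ be the lowest eigenvalue of $H_0$. Its eigenfunction $\Psi_0$ is positive and
symmetric, so that
\be
K\equiv H_0-E_N\ge0
\ee
on functions of any symmetry. We fix a chemical potential $\mu>\operatorname{ess\,inf}U$ and
choose $N$ to minimize $E_N-\mu N$. The minimum is denoted by $\Omega_L$. Clearly
$\Omega_L\le0$.

\section{Effective Equations}

The coefficients of the Josephson equations will be expressed through the uniform one-mode
fluid. Let $E(n,\ell,\lambda)$ be the ground-state energy of $n$ atoms with the pair potential
$\Phi+\lambda w$, $|\lambda|<1$, in a cube of side $\ell$ with Neumann boundary conditions.
The pressure at chemical potential $\nu$ is
\be
p(\nu,\lambda)=\lim_{\ell\to\infty}p_\ell(\nu,\lambda),\qquad
p_\ell(\nu,\lambda)=\ell^{-d}\max_{n\ge0}\,[\,\nu n-E(n,\ell,\lambda)\,].
\ee

To see that the limit exists, cover a region by $k$ cubes so small that $\Phi$ is bounded below
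within each. For $n$ atoms in this region,
\be
\label{stab}
\sum_{i<j}\Phi(x_i-x_j)\ge\frac{n^2}{Ck}-Cn .
\ee
Their energy minus $\nu n$ is therefore at least $-Ck$. Now tile a cube of side $\ell'$ by cubes
of side $\ell$, drop the nonnegative interactions between the tiles, and apply this bound to the
leftover layer. This gives $p_{\ell'}\le p_\ell+C\ell/\ell'$, so the limit exists and
$p\le p_\ell$. All these functions are convex in $(\nu,\lambda)$, hence the convergence is
locally uniform. Inequality (\ref{stab}) and $\Omega_L\le0$ also give
\be
\label{apriori}
N\le CL^d,\qquad -\frac12\sum_i\nabla_i^2+\sum_{i<j}\Phi(x_i-x_j)\le K+CL^d .
\ee

Put $\nu(y)=\mu-U(y)$. Our last assumption excludes equilibrium phase coexistence.

(d) The pressure is differentiable at $(\nu(y),0)$ for almost every $y$.

A convex function is differentiable almost everywhere. By Fubini's theorem, (d) therefore holds
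for the potential $\Phi+\lambda w$ for almost all $(\mu,\lambda)$. When $w=\pm\Phi$, as for the
Gaussian, it holds for almost every chemical potential and coupling constant.

The local density and the \emph{effective interaction} are
\be
\label{kappa}
\rho(y)=\frac{\partial p}{\partial\nu},\qquad
\kappa(y)=-\frac{2}{\rho}\,\frac{\partial p}{\partial\lambda},
\ee
with the derivatives taken at $(\nu(y),0)$. Physically, $\kappa/2$ is the average of
$\sum_{i<j}w$ per atom in the correlated ground state. Hartree theory would give
$\kappa=\rho\int w$ instead. Derivatives of this kind are familiar from the sum rules for
radio-frequency line shifts \cite{Baym,Punk}, which describe linear response.

For $\nu\le0$ one has $p=\rho=0$, and we set $\kappa=0$. For $\nu>0$, a trial state of wide,
well separated wave packets shows that $p>0$, hence $\rho>0$ by convexity. Since
$\Phi+\lambda w\ge(1-|\lambda|)\Phi$, we have
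$p(\nu,\lambda)\le(1-|\lambda|)\,p(\nu/(1-|\lambda|),0)$. Differentiating at $\lambda=0$ gives
$|\kappa|\le2\nu$. Thus $\kappa$ is bounded.

Let $Z^P=(P\otimes P)Z(P\otimes P)$. For a unit vector $c\in P\mathfrak h$, define the one-body
operator $Z_c$ by $\av{\vp,Z_c\vp'}=\av{\vp\otimes c,\,Z^P\vp'\otimes c}$. Let $c(\tau,y)$ solve
\be
\label{eff}
i\,\frac{\partial c}{\partial\tau}=\big[\,PvP+\kappa(y)Z_c\,\big]\,c ,\qquad c(0,y)=c_0 ,
\ee
where $\tau=\ep t$ is the slow time and $c_0\in P\mathfrak h$ is a unit vector.

\begin{theorem}
Assume {\rm(a)--(d)}. Let $\ep\to0$ and $L\to\infty$ along any sequence with
$\ep L^2\to\infty$. Suppose that the normalized initial states satisfy
\be
\label{init}
\Av{K+\sum_ih_i}\le C\ep L^d,\qquad \Av{\sum_i(1-|c_0\rangle\langle c_0|)_i}=o(L^d),
\ee
and let them evolve with the Hamiltonian (\ref{H}). Then, for every $T<\infty$, every
continuous function $f$, and every bounded operator $O$ on $\mathfrak h$,
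\be
\label{main}
\sup_{0\le\tau\le T}\left|\,\frac1{L^d}\Av{\sum_if(x_i/L)\,O_i}_{t=\tau/\ep}
-\int f\rho\,\av{c,Oc}\,dy\,\right|\to0 .
\ee
If $\kappa$ is constant where $\rho>0$, as in a flat trap, the condition $\ep L^2\to\infty$ is
not needed.
\end{theorem}

There is no upper bound on $L$, so the thermodynamic limit may be taken first. The state
$\Psi_0\otimes c_0^{\otimes N}$ satisfies (\ref{init}). So does the exact ground state of the
undriven tube, with $c_0=\vp_1$. Indeed, let $h_\perp$ be the transverse energy in the
laboratory frame, counted from the ground mode. Comparison with
$\Psi_0\otimes\vp_1^{\otimes N}$ and (\ref{apriori}) give
$\av{K+\sum h_{\perp i}}\le C\ep L^d$, while both $h$ and $1-|\vp_1\rangle\langle\vp_1|$ are
bounded by $Ch_\perp$.

The next two sections prove the theorem.

\section{Low-Energy States}

Throughout this section we consider a sequence of normalized states with $L\to\infty$ and
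$\av K=o(L^d)$, and we write
\be
[\![\,X\,]\!]\equiv\limsup_{L\to\infty}L^{-d}\,|\av X| .
\ee

\subsection{Cell Decomposition}

Fix a large $\ell$ and divide the torus into equal cubic cells $B$ with side in $[\ell,2\ell]$,
volume $|B|$, and centers $Ly_B$. Let $N_B$ be the number of atoms in $B$. Let $V_B$ and $W_B$
be the sums of $\Phi$ and of $w$ over the pairs inside $B$, and let $V_\times$ be the sum of
$\Phi$ over the pairs in different cells. Put $\nu_B=\sup_{x\in B}\nu(x/L)$.

Denote by $o_\ell$ the supremum of $p_{\ell'}-p$ over $\ell'\ge\ell$, $|\lambda|\le1/2$, and
$|\nu|\le|\mu|+\sup|U|+1$. Then $o_\ell\to0$ as $\ell\to\infty$. The excess energy of a cell is
the quadratic form
\be
\mathcal E_B=T_B+V_B-\nu_BN_B+|B|\,[\,p(\nu_B,0)+o_\ell\,],
\ee
where $\av{T_B}=\frac12\sum_i\int_{x_i\in B}|\nabla_i\Psi|^2$. Fixing which atoms are in $B$,
and the positions of all others, the definition of $p_\ell$ gives
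\be
\label{star}
\mathcal E_B+\lambda W_B-\sigma N_B\ge-|B|\,[\,p(\nu_B+\sigma,\lambda)-p(\nu_B,0)\,]
\ee
for $|\lambda|\le1/2$ and $|\sigma|\le1$. This holds separately for each set of atoms in $B$.
In particular, $\mathcal E_B\ge0$.

By (\ref{stab}), there is a number $M$, proportional to $\ell^d$, such that
$V_B+N_B\le2\mathcal E_B$ whenever $N_B>M$. We call a cell \emph{admissible} if
$2\le N_B\le M$, and denote the indicator of this event by $\mathbf 1_B$.

\begin{lemma}
One has
\be
\label{L1}
\vol{\sum_B\mathcal E_B+V_\times}\le o_\ell,\qquad
\vol{\sum_{B:\,N_B>M}(V_B+N_B)}\le2o_\ell .
\ee
\end{lemma}

\begin{proof}
By the definitions,
$$
\sum_B\mathcal E_B+V_\times\le K+\Omega_L+\sum_B|B|\,[\,p(\nu_B,0)+o_\ell\,].
$$
Since $U$ is Riemann integrable, it suffices to show that
\be
\label{upper}
\limsup_{L\to\infty}L^{-d}\,\Omega_L\le-\int p(\nu(y),0)\,dy .
\ee

Put $\ell_0=\ell^{(d+\gamma)/2\gamma}$. In a cell, choose $\chi_1^2+\chi_2^2=1$ with gradients
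bounded by $C/\ell_0$, such that $\chi_1=0$ within the distance $\ell_0$ of the boundary and
$\chi_1=1$ beyond the distance $2\ell_0$. Take the optimal Neumann state at the chemical
potential $\nu_B^-=\inf_{x\in B}\nu(x/L)$. By (\ref{stab}), it has at most $C\ell^d$ atoms.
Localize each atom with $\chi_1$ and $\chi_2$. By the IMS localization formula, this costs at
most $C\ell^d/\ell_0^2$.

In each localized term, drop the interaction between the two groups of atoms. The group near
the boundary contributes at least $-C\ell_0\ell^{d-1}$. Hence the optimal state supported at
distance $\ell_0$ from the boundary has grand energy at most
$$
-|B|\,p(\nu_B^-,0)+C\ell^d\ell_0^{-2}+C\ell_0\ell^{d-1}.
$$
It also has at most $C\ell^d$ atoms. The product of these states over the cells is a valid
trial state, because $E_N$ is the lowest energy without symmetry restrictions. Interactions
between the cells add at most $C\ell^{2d}\ell_0^{-\gamma}$ per cell. All errors are
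$o(\ell^d)$. Taking $L\to\infty$ and then $\ell\to\infty$ proves (\ref{upper}).
\end{proof}

\subsection{Local Equilibrium}

The pair energy of a cell can be replaced by its thermodynamic value, even when it is
multiplied by a mode operator.

\begin{lemma}
For continuous $f$,
\be
\label{lda}
L^{-d}\Av{\sum_if(x_i/L)}\to\int f\rho\,dy .
\ee
Let $\tk$ be continuous and $\tk_B=\tk(y_B)$. Let $X_B$ be self-adjoint operators on the mode
variables, with $\|X_B\|\le1$, that depend on the positions only through the set of atoms in
$B$. Then
\be
\label{L2}
\limsup_{\ell\to\infty}\vol{\sum_BX_B\Big(W_B-\frac12\tk_BN_B\Big)}
\le\frac12\int\rho\,|\tk-\kappa|\,dy .
\ee
\end{lemma}

\begin{proof}
Fix the set of atoms in $B$ and diagonalize $X_B$. On the eigenspace with the eigenvalue
$e\in[-1,1]$, apply (\ref{star}) with $\lambda e$ in place of $\lambda$ and with
$\sigma=\lambda e\tk_B/2$. By convexity, the worst case is $e=\pm1$. Sum over the cells, use
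(\ref{L1}), and take both signs of $\lambda$. For small $\lambda>0$, the bracket in (\ref{L2})
is then at most
$$
\frac{o_\ell}{\lambda}+\frac1\lambda\int\max_\pm
\big[\,p(\nu\pm\lambda\tk/2,\pm\lambda)-p(\nu,0)\,\big]\,dy .
$$
Let $\ell\to\infty$ and then $\lambda\to0$. By (d) and (\ref{kappa}), the derivative of $p$ in
the direction $(\tk/2,1)$ equals $\rho(\tk-\kappa)/2$. Since $p$ is locally Lipschitz,
dominated convergence gives (\ref{L2}). The same argument, applied to (\ref{star}) with
$\lambda=0$ and with $\sigma$ a small multiple of $f(y_B)$, gives (\ref{lda}).
\end{proof}

\subsection{Mode Exchange}

It remains to exclude correlations between the mode of an atom and its surroundings within a
cell. This cannot be deduced from the spectral gap of an isolated cell, since cutting out the
cell can cost much more energy than the gap. We therefore work on the whole torus. In this
subsection $\ell$ is fixed, and constants may depend on it.

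\begin{lemma}
Let $A=PAP$ be self-adjoint with $\|A\|\le1$, and let $f_B\in[-1,1]$. Put $G=\sum_Bf_BG_B$,
where
\be
G_B=\mathbf 1_B\sum_{i<j\in B}\left[\,w(x_i-x_j)-\binom{N_B}{2}^{-1}W_B\right]A_iA_j .
\ee
Then $[\![\,G\,]\!]=0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to a positive function.}
The operators $A_i$ commute with each other and with $K$. We may thus replace them by fixed
numbers in $[-1,1]$ and treat the atoms as distinguishable. All estimates below are uniform in
these numbers and in $f_B$. Now $G$ is a potential, and $|G_B|\le C$.

For $0<\lambda\le1$, let $\psi$ be the normalized ground state of $H_\lambda=H_0-\lambda G$,
with energy $E$. The potential is bounded, so $\psi$ is strictly positive and continuously
differentiable. The variational principle gives
\be
\label{var}
G\le\frac K\lambda+\av G_\psi,\qquad \av K_\psi\le C\lambda L^d .
\ee
Since the sign of $f_B$ is arbitrary, it suffices to prove that $L^{-d}\av G_\psi\to0$ as
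$\lambda\to0$, uniformly in $L$. We shall use the ground-state representation
\be
\label{gsr}
\av{\phi,(H_\lambda-E)\phi}=\frac12\int|\nabla\phi-\phi\nabla\ln\psi|^2 ,
\ee
and the same identity for $K$ and $\Psi_0$.

Consider a cell $B$, a set $I$ of atoms with $2\le|I|\le M$, and positions $Y$ of the other
atoms, all outside $B$. On $B^I$ define the conditional wave function
$$
u=\frac{\psi(\cdot,Y)}{\sqrt{m(Y)}},\qquad m(Y)=\int_{B^I}\psi(x_I,Y)^2\,dx_I .
$$
Let $\mathbf E$ denote integration with the weight $m(Y)\,dY$, followed by summation over $I$
and averaging over the cells. Its total mass is at most one. Introduce
\be
D=\int_{B^I}u^2\,|\nabla\ln u-\nabla_I\ln\Psi_0|^2,\qquad
J=\int_{B^I}\big(|\nabla u|^2+|\nabla\ln u|^2\big).
\ee
From (\ref{var}), the representation for $K$, and (\ref{apriori}), we have
\be
\label{ED}
\mathbf E\,D\le C\lambda,\qquad \mathbf E\int_{B^I}|\nabla u|^2\le C .
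\ee
The second term of $J$ carries no weight $u^2$. Bounding it will show that $u$ does not split
into nearly disconnected parts.

\emph{Step 2. Logarithmic estimate.}
Call $Y$ \emph{good} if at most $M'$ of its atoms lie within the distance $2$ of $B$. By
Markov's inequality, the other configurations have $\mathbf E$-mass at most $C/M'$. We claim
that
\be
\label{moser}
\mathbf E\,[\,J\,;\ Y\text{ good}\,]\le C' ,
\ee
where $C'$ denotes constants that may also depend on $M'$.

For the moment, let all coordinates range over the torus. Choose Lipschitz functions $\chi$ and
$\zeta$ with values in $[0,1]$ as follows. The function $\chi$ equals one on $B$ and vanishes
outside the $1$-neighborhood $B^+$ of $B$. The function $\zeta$ equals one on $B^+$, vanishes
beyond the distance $2$ from $B$, and obeys $|\nabla\zeta|^2\le4\zeta$. Put
$$
\Theta(x_I)=\prod_{i\in I}\chi(x_i),\qquad
S(Y)=\min\Big\{1,\ \Big(M'+1-\sum_{j\notin I}\zeta(x_j)\Big)_+\Big\}.
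$$
Let $\Pi_I$ be the indicator of the set where all atoms of $I$ are in $B^+$ and
$\sum_{j\notin I}\zeta(x_j)\le M'+1$. Then $(\Theta S)^2+|\nabla(\Theta S)|^2\le C'\Pi_I$. On
this set $B^+$ contains at most $M+M'+1$ atoms, so that $\sum_I\Pi_I\le C'$ everywhere.

Consider the two test functions
\be
\phi_1=\Theta S\psi,\qquad
\phi_2(x_I,Y)=\frac{\Theta(x_I)}{\|\Theta\|}\,\|\phi_1(\cdot,Y)\| ,
\ee
where the norms are taken in the variables $x_I$. The second function redistributes the atoms
of $I$ over $B^+$ and leaves the distribution of $Y$ unchanged. By (\ref{gsr}),
$$
\av{\phi_1,(H_\lambda-E)\phi_1}=\frac12\int|\nabla(\Theta S)|^2\psi^2\le C'\av{\Pi_I}_\psi .
$$

We compare the energy of $\phi_2$ with that of $\phi_1$. Their norms are equal, so the
extensive term $E$ cancels. The kinetic energy in $Y$ does not increase, by the Schwarz
inequality. The kinetic energy of $\phi_2$ in $x_I$ is at most $C\|\phi_1\|^2$. Finally, moving
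the atoms of $I$ inside $B^+$ affects at most $3^d$ terms of $G$, and changes the total
potential by at most $C(1+\Sigma_B)$, where
$$
\Sigma_B=\sum_j\big(1+\operatorname{dist}(x_j,B)\big)^{-\gamma},\qquad \sum_B\Sigma_B\le CN .
$$
Consequently,
\be
\label{sumI}
\sum_B\sum_I\av{\phi_2,(H_\lambda-E)\phi_2}
\le C'\sum_B\sum_I\av{\Pi_I(1+\Sigma_B)}_\psi\le C'L^d .
\ee

Now apply (\ref{gsr}) to $\phi_2$. Keep only the derivatives in $x_I$, and only the region where
$x_I\in B^I$ and $Y$ is good and outside $B$. There $\nabla_I\phi_2=0$ and
$\phi_2^2\ge m(Y)/\|\Theta\|^2$. Hence
$$
\av{\phi_2,(H_\lambda-E)\phi_2}\ge\frac1C\int_{\rm good}m(Y)\,dY\int_{B^I}|\nabla\ln u|^2 .
$$
Together with (\ref{sumI}) and (\ref{ED}), this proves (\ref{moser}).

\emph{Step 3. Approximate symmetry.}
For any $J_0$ and $\eta_0>0$ there is $D_0>0$ such that
\be
\label{sym}
J\le J_0,\quad D\le D_0\qquad\Longrightarrow\qquad\|u-u\circ\pi\|\le\eta_0
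\ee
for all permutations $\pi$ of $I$. Here $\Psi_0(\cdot,Y)$ may be any positive symmetric $C^1$
function.

Suppose not. Then there is a sequence $u_k$ with $J\le J_0$ and $D\to0$ that violates the
conclusion. We may take $|I|$ and $\pi$ fixed and, by rescaling, the cube fixed. By the
Poincar\'e inequality and Rellich's theorem, both $u_k$ and $\ln u_k$ minus its mean converge,
along a subsequence, in $L^2$ and almost everywhere. The limit $u_\infty$ of $u_k$ is
normalized, so the means converge to a finite number. Therefore $u_\infty>0$ almost everywhere,
and $\ln u_k\to\ln u_\infty$ weakly in $H^1$.

Put $g_k=\ln u_k-\ln u_k\circ\pi$. The symmetry of $\Psi_0$ gives
$$
\int\min(u_k,u_k\circ\pi)^2\,|\nabla g_k|^2\le4D\to0 .
$$
Thus $\nabla g_k\to0$ in measure. Being bounded in $L^2$, it has the weak limit zero. The cube
is connected, so $u_\infty/(u_\infty\circ\pi)$ is constant, and the constant is one by
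normalization. This contradicts the choice of $u_k$ and proves (\ref{sym}).

\emph{Step 4. Conclusion.}
The average of $G_B$ over the permutations of the positions $x_I$ is zero. Hence the conclusion
of (\ref{sym}) implies $|\int u^2G_B|\le C\eta_0$. Using $|G_B|\le C$ on the remaining
configurations, together with (\ref{ED}), (\ref{moser}), and Markov's inequality, we get
$$
L^{-d}|\av G_\psi|\le C\Big(\eta_0+\frac1{M'}+\frac{C'}{J_0}+\frac\lambda{D_0}\Big).
$$
Choosing $\eta_0$, $M'$, $J_0$, and $\lambda$, in this order, makes the right-hand side
arbitrarily small.
\end{proof}

The same estimates show that the nonlinearity does not vanish:
\be
\label{pos}
\kappa>0\qquad\Big(w\ge0,\ \int w>0,\ \nu>0\Big),
\ee
at every point where $p$ is differentiable. To see this, take $U=0$, $\mu=\nu$, and
$\psi=\Psi_0$. Fix $\ell$ so large that, by (\ref{L1}) and (\ref{lda}), the admissible cells
hold on average at least half of the atoms. The mass of $\mathbf E$ is then bounded below. By
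(\ref{moser}), so is the mass of $\{J\le J_0\}$ for large $J_0$. On this set $\int u^2W_B$ is
bounded below by a positive constant, since every limit $u_\infty$ in Step 3 is positive almost
everywhere. Hence $\liminf L^{-d}\av{\sum_{i<j}w}>0$. By Lemmas 1 and 2, this limit equals
$\rho\kappa/2$.

\section{Mode Dynamics}

We now prove the theorem. By (\ref{apriori}), the terms of (\ref{H}) containing $v$, $Z$, and
$r$ are bounded by $C\ep(K+L^d)$. Energy conservation and (\ref{init}) therefore give
\be
\label{energy}
\Av{K+\sum_iQ_i}\le C\ep L^d
\ee
at all times. Thus Sec.~4 applies to the states at any sequence of times.

Choose a Lipschitz function $\tk$ with $\sup|\tk|\le\sup|\kappa|$. If $\kappa$ is constant
where $\rho>0$, take $\tk$ equal to that constant. Let $\tilde c(\tau,y)$ solve (\ref{eff})
with $\tk$ in place of $\kappa$. For $\tau\le T$, this solution is Lipschitz in $y$, and
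$\|\tilde c-c\|\le C|\tk-\kappa|$. Following Ref.~\cite{Pickl}, but in the mode variable only,
we count the atoms that are not in the state $\tilde c$:
\be
a(\tau)=\frac1{L^d}\Av{\sum_iq_i},\qquad
q_i=\big(1-|\tilde c\rangle\langle\tilde c|\big)_i ,
\ee
where $\tilde c$ is taken at $(\tau,x_i/L)$. The operator $\sum q_i$ commutes with $\sum h_i$
and preserves the form domain of $H$. Differentiation yields
\be
\label{da}
L^d\,\frac{da}{d\tau}=\frac1\ep\Av{i\Big[H_0+\sum_{i<j}r_{ij},\sum_iq_i\Big]}
+\sum_i\av{i[(v-PvP)_i,q_i]}+\av X ,
\ee
\be
X=\sum_{i<j}w(x_i-x_j)\,i[Z_{ij},q_i+q_j]-\sum_i\tk(x_i/L)\,i[(Z_{\tilde c})_i,q_i].
\ee

The commutator with $H_0$ equals, up to a sign,
$\sum_i\operatorname{Im}\av{\nabla_i\Psi,(\nabla q_i)\Psi}$. Since $\nabla q_i$ is
self-adjoint, $\nabla_i\Psi$ can be replaced here by $\nabla_i\Psi-\Psi\nabla_i\ln\Psi_0$. The
squared norms of these vectors sum to $2\av K$. The contribution to $da/d\tau$ is thus at most
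$$
\frac{C\sqrt{N\av K}}{\ep L^{d+1}}\le\frac{C}{L\sqrt\ep}\to0 ,
$$
with a constant depending on $\tk$. It vanishes identically when $\tk$ is constant. The
remainder $r$ contributes $O(\ep)$. Each term of $v-PvP$ has a factor $Q$ on one side, and $Q$
commutes with $q$. By (\ref{energy}), the second term of (\ref{da}) contributes $O(\sqrt\ep)$.

We transform $X$ in four steps, measuring the errors by $[\![\,\cdot\,]\!]$.

(i) Remove the pairs in different cells and the cells that are not admissible. By Lemma 1, the
error is at most $C(o_\ell+\ell^{-d})$, with $C$ independent of $\ell$.

(ii) In each cell replace $x_i/L$ by $y_B$ in $q$, $\tk$, and $Z_{\tilde c}$. Then replace $Z$
by $Z^P$. Each atom now has at most $M$ partners, so these changes cost $O(\ell M/L)$ and
$O(M\sqrt\ep)$ per volume. Both tend to zero.

(iii) The pair operator is now $Y^B=i[Z^P,q\otimes1+1\otimes q]$. It is self-adjoint, symmetric
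in the two atoms, and supported on $P\mathfrak h\otimes P\mathfrak h$. By polarization, it is a
combination of a fixed finite family of operators $A\otimes A$, with bounded real coefficients.
Lemma 3 therefore permits the replacement
$$
\sum_{i<j\in B}w(x_i-x_j)\,Y^B_{ij}\ \longrightarrow\
W_B\binom{N_B}2^{-1}\sum_{i<j\in B}Y^B_{ij}.
$$

(iv) Replace $W_B$ by $\tk_BN_B/2$. By Lemma 2, the error is at most
$C\int\rho|\tk-\kappa|\,dy$ as $\ell\to\infty$.

The result is $\sum_B\mathbf 1_B\tk_BR_B$, where, with $n=N_B$,
\be
R_B=\frac1{n-1}\sum_{i\ne j\in B}i[Z'_{ij},q_i],\qquad Z'_{ij}=Z^P_{ij}-(Z_{\tilde c})_i .
\ee
This operator has the mean-field form, and we estimate it as in Ref.~\cite{Pickl}. Write
$\bar q=1-q$. Then $[Z'_{ij},q_i]=\bar q_iZ'_{ij}q_i-q_iZ'_{ij}\bar q_i$. The definition of
$Z_{\tilde c}$ gives $\bar q_jZ'_{ij}\bar q_j=0$, so that
\be
\label{split}
q_iZ'_{ij}\bar q_i=q_iZ'_{ij}\bar q_iq_j+q_iq_jZ'_{ij}\bar q_i\bar q_j .
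\ee
Fix the positions, let $\phi$ be a unit vector in the mode variables, and put
$n_q=\sum_{i\in B}\|q_i\phi\|^2$. The first term of (\ref{split}) contributes at most
$C(n-1)^{-1}\sum_{i\ne j}\|q_i\phi\|\|q_j\phi\|\le Cn_q$. For the second term, expand the square
below and, in the terms with $j\ne k$, commute $q_j$ and $q_k$ onto $\phi$:
$$
\Big\|\sum_{j\ne i}q_jZ'_{ij}\bar q_i\bar q_j\phi\Big\|^2
\le C\Big(n+\sum_{j\ne k}\|q_j\phi\|\|q_k\phi\|\Big)\le Cn(1+n_q).
$$
Since $\sum_i\|q_i\phi\|\le\sqrt{n\,n_q}$, this term contributes at most $C(1+n_q)$. Hence
\be
\pm R_B\le C\Big(1+\sum_{i\in B}q_i\Big),
\ee
where $C$ depends only on $\|Z\|$. The term $1$ gives $O(\ell^{-d})$ per volume.

These estimates hold along any sequence of slow times in $[0,T]$, and $a$ does not depend on
$\ell$. Letting $\ell\to\infty$, we obtain
\be
\limsup\ \sup_{\tau\le T}\Big(\frac{da}{d\tau}-Ca\Big)\le C\int\rho\,|\tk-\kappa|\,dy ,
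\ee
with $C$ independent of $\tk$. Since $a(0)\to0$, Gronwall's inequality gives
$\limsup\sup_{\tau\le T}a\le C\int\rho|\tk-\kappa|\,dy$.

Finally, $\bar q\,(O-\av{\tilde c,O\tilde c})\,\bar q=0$. Replacing $O_i$ in (\ref{main}) by the
number $\av{\tilde c,O\tilde c}$ therefore costs at most $C\sqrt a$. The resulting average
converges by (\ref{lda}), and the convergence is uniform in $\tau$ by equicontinuity. Letting
$\tk\to\kappa$ in $L^1(\rho\,dy)$ completes the proof of the theorem. \qed

\section{Dynamical Transitions}

\subsection{Josephson Equations}

Let there be two modes, $c=c_1\vp_1+c_2\vp_2$, and let $Z^P$ conserve their populations, as in
both examples of Sec.~2. Put
$$
Z_{nn}=\av{nn|Z|nn},\qquad Z_{12}=\av{12|Z|12}+\av{12|Z|21}.
$$
Write the off-diagonal element of $\ep PvP$ as $\beta/2>0$ and its diagonal elements as $0$ and
$-\Delta\omega$. In the original time, Eq.~(\ref{eff}) reads
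$$
i\dot c_1=\ep\kappa\,(Z_{11}|c_1|^2+Z_{12}|c_2|^2)\,c_1+\frac\beta2\,c_2 ,
$$
\be
i\dot c_2=\ep\kappa\,(Z_{22}|c_2|^2+Z_{12}|c_1|^2)\,c_2-\Delta\omega\,c_2+\frac\beta2\,c_1 .
\ee
For the population difference $s=|c_2|^2-|c_1|^2$ and the phase difference
$\theta=\arg(c_2/c_1)$, this gives
\be
\label{jos}
\dot s=-\beta\sqrt{1-s^2}\,\sin\theta,\qquad
\dot\theta=\alpha s+\frac{\beta s}{\sqrt{1-s^2}}\cos\theta+\delta ,
\ee
with
\be
\label{coef}
\alpha=\ep\kappa\Big(Z_{12}-\frac{Z_{11}+Z_{22}}2\Big),\qquad
\delta=\Delta\omega-\frac{\ep\kappa}2\,(Z_{22}-Z_{11}).
\ee

Equations (\ref{jos}) coincide with the weak-coupling equations (25) of Ref.~\cite{YY}. All
effects of strong correlations are contained in $\kappa$. The net level shift, left undetermined
in Ref.~\cite{YY}, is here given by (\ref{coef}). In a flat trap it can always be removed by
tuning the frequency.

For the tube, with $\xi_+=|\xi|e^{i\vartheta}$, the coefficients are
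\be
\alpha=-R^2\kappa\,|\av{\vp_2,\xi_+\vp_1}|^2,\qquad
\delta=\Delta\omega-R^2\kappa\int|\xi|^2\big(|\vp_2|^2-|\vp_1|^2\big)\,d\xi .
\ee
If $F$ is decreasing, then (\ref{pos}), applied to $-w$, shows that $\alpha>0$ throughout the
cloud.

\subsection{Flat Trap}

In a flat trap the fluid follows a single trajectory of (\ref{jos}), so the known properties of
these equations carry over to strong interactions. We recall them for $\alpha\ne0$ and
$s(0)=-1$. Put $b=\beta/|\alpha|$, $\tilde\delta=\delta/\alpha$, and $n=|c_2|^2$. Conservation
of $\alpha s^2/2-\beta\sqrt{1-s^2}\cos\theta+\delta s$ yields
\be
\label{quad}
\dot n^2=\alpha^2n(1-n)\,[\,b^2-\Gamma(n)\,],\qquad
\Gamma(n)=\frac{n\,(1-\tilde\delta-n)^2}{1-n}.
\ee
The oscillation amplitude jumps when $b^2$ passes the local maximum of $\Gamma$. This gives the
critical line
\be
b_c^2=4n_c^3(1-n_c),\qquad n_c=\frac{3-\sqrt{1+8\tilde\delta}}4\qquad
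\Big(-\frac18<\tilde\delta<1\Big).
\ee
The line and its end point $\tilde\delta=-1/8$ are known from the collective spin model
\cite{Muniz}. To first order in the detuning, $b_c=1/2-\tilde\delta$, in agreement with
Ref.~\cite{YY}.

At $\delta=0$, Eq.~(\ref{quad}) is solved by Jacobi functions \cite{Kenkre,Raghavan}:
\be
\label{ell}
s=-\operatorname{dn}\Big(\frac{\alpha t}2,\,2b\Big)\quad\Big(b\le\frac12\Big),\qquad
s=-\operatorname{cn}\Big(\beta t,\,\frac1{2b}\Big)\quad\Big(b>\frac12\Big).
\ee
For $b<1/2$ the mode is locked. For $b>1/2$ the population difference reaches $s=1$. In the
tube, this means that all but a vanishing fraction of a strongly correlated fluid is
transferred to the vortex mode. The pitchfork bifurcation between the Josephson and Rabi
regimes occurs at $b=1$.

\subsection{Nonuniform Trap}

In a nonuniform trap $\alpha$ depends on the position, and different regimes coexist. Such
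coexistence has been observed in a weakly interacting mixture \cite{Farolfi}. Consider
symmetric modes, $Z_{11}=Z_{22}$, at $\Delta\omega=0$, so that $\delta=0$ everywhere. Define
the \emph{order parameter} $\eta$ as the time average of $-s$ per atom, with the limit
(\ref{main}) taken first. By (\ref{ell}),
\be
\label{eta}
\eta=\frac1{\bar\rho}\int_{|\alpha(y)|>2\beta}
\frac{\pi\,\rho(y)\,dy}{2\,\mathbf K\big(2\beta/|\alpha(y)|\big)},\qquad
\bar\rho=\int\rho\,dy ,
\ee
where $\mathbf K(k)$ is the complete elliptic integral. Only the locked core contributes.

Suppose that $|\alpha|$ is continuous and has a unique maximum at $y_0$, near which
$$
|\alpha(y)|=\alpha_m\big[\,1-\mathcal Q(y-y_0)+o(|y-y_0|^2)\,\big],
$$
with a positive definite quadratic form $\mathcal Q$. Suppose also that $\rho$ is continuous at
$y_0$. The core disappears at $\beta_c=\alpha_m/2$. Put $z=1-\beta/\beta_c$. As $z\to+0$, the
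volume of the core is asymptotic to $z^{d/2}\,|\{\mathcal Q<1\}|$.

Recall that $2\mathbf K(k)\simeq-\ln(1-k)$ as $k\to1$. For the modulus $k=2\beta/|\alpha|$, we
have $1-k\le z$ throughout the core. For fixed $\sigma\in(0,1)$ and small $z$, we also have
$1-k\ge\sigma z/2$ where $\mathcal Q\le(1-\sigma)z$. Inserting these bounds in (\ref{eta}) and
letting $\sigma\to0$ gives
\be
\eta\simeq\frac{\pi\rho(y_0)\,|\{\mathcal Q<1\}|}{\bar\rho}\;\frac{z^{d/2}}{\ln(1/z)}
\qquad(z\to+0).
\ee
In a flat trap, instead, $\eta\simeq\pi/\ln(1/z)$. The critical behavior thus depends on the
geometry. In both cases it differs from the pure square-root law obtained in Ref.~\cite{YY} by
an averaging approximation.

\section{Generalizations}

\subsection{Several Modes}

The theorem holds for any finite rank of $P$. It therefore covers the cascade, $V$-type, and
$\Lambda$-type schemes for internal states, whenever the Hamiltonian in the rotating frame has
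the form (\ref{H}). The single function $\kappa$ fixes all nonlinear coefficients.

\subsection{Slow Modulation}

The field and the mode-dependent interaction may be modulated. Let $v(\tau)$ and $Z(\tau)$ be
continuously differentiable in the slow time. Then $|d\av H/dt|\le C\ep^2(\av K+L^d)$, and
Gronwall's inequality again gives (\ref{energy}) for $t\le T/\ep$. Time independence is used
nowhere else in the proof. Hence the theorem also covers shaped pulses and frequency sweeps.

\section{Conclusion}

The internal Josephson effect has been derived from the many-body Schr\"odinger equation for
trapped Bose fluids at fixed density, with bounded repulsive interactions of any strength. The
mode populations obey the same equations as in a weakly interacting gas, with the nonlinearity
and the resonance shift determined by the equilibrium pressure. Mode locking, separatrix
crossing, and complete transfer to an excited coherent mode thus occur at strong coupling, and
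no assumption on the condensate fraction is needed.

The result has definite limits. The interaction must depend weakly on the mode, so spatial
modes with contact interactions in a general trap are not covered. Hard cores and points of
phase coexistence are excluded. The theorem controls any fixed number of Josephson periods, but
it gives no rate of convergence and does not describe relaxation at later times.

\end{document}
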